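\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\T{\mathbb T}
\def\p{\mathfrak p}
\def\fP{\mathfrak P}
\def\m{\mathfrak m}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\Nm{\mathrm N}
\def\li{\operatorname{li}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Lie{\operatorname{Lie}}
\def\Res{\operatorname{Res}}
\def\pr{\operatorname{pr}}

\begin{document}

\title{Kowalski's splitting problem for non-split semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semi-abelian variety over a number field, and let $d_G(\p)$ be the largest
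$m$ such that the $m$-torsion of $G$ is rational modulo the prime $\p$. For an elliptic
curve without complex multiplication, E.~Kowalski conjectured that $d_G(\p)$ has a finite
mean value, given by an explicit series. Under GRH, we prove the corresponding asymptotic
formula for every $G$ that is not geometrically isogenous to the product of a torus and an
abelian variety, provided that its abelian quotient is not geometrically isogenous to a
power of a CM elliptic curve. In particular, we find the mean of the first invariant factor
of the cokernel of $E(\Q)\to E(\F_p)$ for every non-CM elliptic curve $E/\Q$ of positive
rank. The proof rests on two unconditional upper bounds for completely split primes, both
obtained from interpolation determinants. The split case, which contains Kowalski's
original conjecture, is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

The torsion points of a commutative algebraic group over a number field generate a family
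of Galois extensions, and the primes that split completely in these extensions govern the
group structure of the reductions. To average an invariant of this structure, one must
count split primes in many fields at once, including fields that are far too large for the
Chebotarev Density Theorem.

The basic example is an elliptic curve $E/\Q$. For a prime $p$ of good reduction, write
$$
E(\F_p)\simeq \Z/d_p\Z\times\Z/e_p\Z,\qquad d_p\mid e_p .
$$
An integer $m$ prime to $p$ divides $d_p$ exactly when $p$ splits completely in
$\Q(E[m])$. Under the Generalized Riemann Hypothesis (GRH), J-P.~Serre \cite{Se78} found
the density of the primes with $d_p=1$. E.~Kowalski \cite[Section~3]{Ko} asked for the
average of $d_p$, a question that he named the elliptic splitting problem. When $E$ has no
complex multiplication (CM), he conjectured that
\begin{equation}\label{kow}
\sum_{p\le x}d_p\sim\Big(\sum_{m\ge1}\frac{\varphi(m)}{[\Q(E[m]):\Q]}\Big)\li x .
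\end{equation}

Several neighbouring averages are understood. Under GRH, A.~Akbary and D.~Ghioca \cite{AG}
treated the number of divisors of $d_p$ and its analogue for abelian varieties, A.T.~Felix
and M.R.~Murty \cite{FM} treated other slowly growing functions of $d_p$, and T.~Freiberg
and P.~Kurlberg \cite{FK} treated $e_p$. For CM curves the series in \eqref{kow} diverges,
and Freiberg and P.~Pollack \cite{FP} showed that the sum has order of magnitude $x$. The
difficulty with \eqref{kow} itself is that the modulus $m$ carries the weight $\varphi(m)$.
As Kowalski showed, GRH evaluates the contribution of the moduli up to slightly less than
$x^{1/4}$, whereas $m$ may be as large as $x^{1/2}$.

The splitting problem makes sense for every semi-abelian variety, and GRH stops at the same
point. In this paper:

\noindent (i) we solve the problem, under GRH, for all non-split semi-abelian varieties
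whose abelian quotient is not isogenous to a power of a CM elliptic curve;

\noindent (ii) we prove an unconditional bound of Brun--Titchmarsh type in Kummer fields,
which handles the moduli near $x^{1/4}$;

\noindent (iii) we prove an unconditional bound, in every dimension, which handles the
larger moduli.

Let us fix the setting. Let $K$ be a number field and let
$$
0\longrightarrow \T\longrightarrow G\longrightarrow A\longrightarrow 0
$$
be an extension, over $K$, of an abelian variety $A$ of dimension $g\ge1$ by a torus $\T$.
It is classified by a Galois equivariant homomorphism from the character group $X^*(\T)$ to
$A^\vee(\overline K)$, whose image we denote by $\Gamma_G$. We call $G$ \emph{non-split} if
$\Gamma_G$ is infinite. Equivalently, $G$ is not isogenous over $\overline K$ to
$\T\times A$. An example is the generalized Jacobian of an elliptic curve with modulus
$(P)+(O)$, where $P$ has infinite order.

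We discard, once and for all, a finite set of primes outside which the extension has good
reduction. For each remaining prime $\p$ of $K$, with residue field $k_\p$ of cardinality
$\Nm\p$, let $d_G(\p)$ be the largest integer $m$ prime to $\p$ such that all the
$m$-torsion points of the reduction of $G$ are $k_\p$-rational. We put
$$
\kappa:=\frac1{2g+1}.
$$

\begin{theorem}\label{main}
Let $G/K$ be a non-split semi-abelian variety whose abelian quotient $A$ is not isogenous
over $\overline K$ to a power of a CM elliptic curve. Then the series
$$
c(G):=\sum_{m\ge1}\frac{\varphi(m)}{[K(G[m]):K]}
$$
converges. Under GRH for the Dedekind zeta functions of the fields $K(G[m])$, as
$x\to\infty$,
$$
\sum_{\Nm\p\le x}d_G(\p)=c(G)\li x+O_G\!\left(\frac{x(\log\log x)^2}{(\log x)^{1+\kappa}}\right).
$$
\end{theorem}

For $g=1$, this says that \eqref{kow} becomes a theorem under GRH once $E(\F_p)$ is
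divided by the reduction of any infinite group of rational points.

\begin{corollary}\label{cor}
Let $E/\Q$ be an elliptic curve without CM and let $\Gamma\subseteq E(\Q)$ be an infinite
subgroup. Let $\Gamma_p$ be its reduction modulo a prime $p$ of good reduction, and write
$$
E(\F_p)/\Gamma_p\simeq\Z/d_{\Gamma,p}\Z\times\Z/e_{\Gamma,p}\Z,\qquad
d_{\Gamma,p}\mid e_{\Gamma,p}.
$$
Put $m^{-1}\Gamma:=\{Q\in E(\overline\Q):mQ\in\Gamma\}$. Under GRH,
$$
\sum_{p\le x}d_{\Gamma,p}
=\Big(\sum_{m\ge1}\frac{\varphi(m)}{[\Q(m^{-1}\Gamma):\Q]}\Big)\li x
+O_{E,\Gamma}\!\left(\frac{x(\log\log x)^2}{(\log x)^{4/3}}\right).
$$
\end{corollary}

The two estimates behind Theorem \ref{main} do not depend on GRH.

\begin{theorem}\label{BT}
Let $A/K$ be an abelian variety of dimension $g$ and let $P\in A(K)$ have infinite order.
Let $S(x,m)$ be the set of primes $\p\nmid m$ of good reduction with $\Nm\p\le x$ such that
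$m\mid d_A(\p)$ and the reduction of $P$ lies in $mA(k_\p)$. Uniformly for $x\ge3$ and
$1\le m\le \sqrt x/\log x$,
$$
\sum_{\p\in S(x,m)}\log\Nm\p\ll_{A,P}\frac{x}{m^2}(\log x)^{1-\kappa}.
$$
\end{theorem}

\begin{theorem}\label{tail}
Let $A/K$ be a nonzero abelian variety that is not isogenous over $\overline K$ to a power
of a CM elliptic curve. There is a constant $C_A$ such that, for $x\ge3$ and
$M\ge C_Ax^{1/4}$,
$$
\#\{\p\text{ of degree one}:\ \Nm\p\le x,\ d_A(\p)>M\}\ll_A\frac{x^{3/2}}{M^3}.
$$
\end{theorem}

\begin{remark}
We do not prove \eqref{kow}. At moduli near $x^{1/4}$, our whole margin is the factor
$(\log x)^{-\kappa}$ in Theorem \ref{BT}, and this factor comes from the multiples of $P$.
Powers of CM elliptic curves are excluded because the proof of Theorem \ref{tail} does not
apply to them.
\end{remark}

\begin{remark}
If $\Gamma$ has rank $r$, the pigeonhole argument of R.~Gupta and M.R.~Murty \cite{GM}
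shows that $O(t^{1+2/r})$ primes have $|\Gamma_p|\le t$. This suffices for the asymptotic
formula of Corollary \ref{cor} when $r\ge5$. For $r=1$ it only disposes of the moduli beyond
$x^{2/5}$.
\end{remark}

\begin{remark}
Both upper bounds start from the following observation. If $m\mid d_A(\p)$ and $\pi$ is the
Frobenius endomorphism, then $(\pi-1)/m$ is an endomorphism of small degree whose
differential, $-1/m$, does not depend on $\p$. The use of the vanishing differential of
Frobenius goes back to S.A.~Stepanov and E.~Bombieri \cite{Bom}. Approximation along a
formal subgroup, with divisibility supplied by many primes, is due to D.V.~and
G.V.~Chudnovsky \cite{CC} and was developed by J-B.~Bost \cite{Bos}. Interpolation
determinants were introduced by M.~Laurent \cite{La}. For an elliptic curve, a bound like
Theorem \ref{tail} can also be derived from the size of Hilbert class polynomials, in the
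manner of R.~Schoof \cite{Sc} and N.D.~Elkies \cite{El}. We replace class polynomials by a
resultant, which is available in every dimension.
\end{remark}

Section \ref{gen} collects the background and constructs the matrix used in both upper
bounds. In Section \ref{pf1} we deduce Theorem \ref{main} and Corollary \ref{cor} from
Theorems \ref{BT} and \ref{tail}, which are then proved in Sections \ref{pf2} and \ref{pf3}.

\section{Generalities}\label{gen}

\subsection{Basic notation}

We write $\li x:=\int_2^x dt/\log t$, and $p$ denotes the residue characteristic of $\p$.
A bar over a point denotes its reduction. Implied constants may depend on the fields,
groups, points and projective embeddings that have been fixed, and on nothing else.

For a place $v$ of a number field $L$, let $|\cdot|_v$ extend the usual absolute value on
$\Q_v$ and let $n_v:=[L_v:\Q_v]$. Thus $\sum_vn_v\log|a|_v=0$ for $a\in L^\times$, and
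$n_\p\log|\varpi|_\p=-\log\Nm\p$ for a uniformizer $\varpi$ of the local ring $\cO_\p$. Put
$\epsilon_v:=1$ if $v$ is archimedean and $\epsilon_v:=0$ otherwise. For a vector,
$|\cdot|_v$ is the maximum norm. For a polynomial, $\|\cdot\|_v$ is the sum of the absolute
values of the coefficients if $v$ is archimedean, and their maximum otherwise.

\subsection{The Chebotarev Density Theorem}

We need the following consequence of the theorem of J.C.~Lagarias and A.M.~Odlyzko and of
the standard discriminant bound.

\begin{theorem}[{\cite{LO}; \cite[Th\'eor\`eme~4 and Proposition~5]{Se81}}]\label{cheb}
Let $F/K$ be a finite Galois extension, unramified at the primes not dividing an integer
$b\ge1$, and assume GRH for $\zeta_F$. For $x\ge2$, the number of primes of $K$ of norm at
most $x$ that split completely in $F$ is
$$
\frac{\li x}{[F:K]}+O_K\big(\sqrt x\,\log(b\,[F:K]\,x)\big).
$$
\end{theorem}

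\subsection{Semi-abelian varieties}

Keep the notation of the introduction and put $K_m:=K(G[m])$. A prime $\p\nmid m$ of good
reduction is unramified in $K_m$, and it splits completely if and only if
$m\mid d_G(\p)$. Also $[K_m:K]\le m^{O(1)}$. Under GRH, Theorem \ref{cheb} therefore gives
\begin{equation}\label{chebG}
\pi_G(x,m):=\#\{\p:\Nm\p\le x,\ m\mid d_G(\p)\}=\frac{\li x}{[K_m:K]}+O\big(\sqrt x\log(mx)\big).
\end{equation}
Since $G[m]$ maps onto $A[m]$, and since
$d_A(\p)^{2g}\le|A(k_\p)|\le(\sqrt{\Nm\p}+1)^{2g}$, we have
\begin{equation}\label{weil}
d_G(\p)\le d_A(\p)\le\sqrt{\Nm\p}+1 .
\end{equation}

Lower bounds for $[K_m:K]$ come from the Kummer theory of K.~Ribet, in the form given by
D.~Bertrand.

\begin{theorem}[{\cite{Ri}; \cite[Theorem~1]{Be}}]\label{kummer}
Let $B$ be an abelian variety over a number field $L$, and let $P\in B(L)$ generate a
Zariski dense subgroup. For $m\ge1$ and $Q\in B(\overline L)$ with $mQ=P$, we have
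$[L(B[m],Q):L(B[m])]\gg_{B,P} m^{2\dim B}$.
\end{theorem}

\begin{lemma}\label{fields}
Let $L$ be the splitting field of $\T$, and put
$m^{-1}\Gamma_G:=\{Q\in A^\vee(\overline K):mQ\in\Gamma_G\}$.
\begin{enumerate}
\item[(i)] If $m\ge3$, or if $L=K$, then $K_m=L(m^{-1}\Gamma_G)$.
\item[(ii)] If $G$ is non-split, then $[K_m:K]\gg\varphi(m)m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
First note that the $m$-division field of any nonzero abelian variety $B$ contains $\mu_m$.
Indeed, choose a nonzero homomorphism $\lambda:B\to B^\vee$ over the ground field that is
not divisible by any prime $\ell$. It kills no $B[\ell]$, so the Weil pairing
$e_m(\cdot,\lambda\,\cdot)$ takes a value of exact order $m$.

Thus $K_m$ contains $\mu_m$. As $\T[m]=\Hom(X^*(\T),\mu_m)$, the absolute Galois group of
$K_m$ acts trivially on $X^*(\T)/m$. For $m\ge3$, Minkowski's lemma gives $L\subseteq K_m$.
Let $u:X^*(\T)\to A^\vee(L)$ classify $G$. By duality of $1$-motives
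\cite[Section~10.2]{De}, the Cartier dual of $G[m]$ is
$$
\{(\chi,Q)\in X^*(\T)\times A^\vee(\overline K):u(\chi)=mQ\}\big/\{(m\chi,u(\chi)):\chi\in X^*(\T)\}.
$$
The extension of $L$ cut out by this module is $L(m^{-1}\Gamma_G)$, which also contains
$\mu_m$. This proves (i).

For (ii), we may suppose $m\ge3$. Choose $P\in\Gamma_G$ of infinite order. After replacing
$P$ by a multiple, the Zariski closure $B$ of $\Z P$ is a nonzero abelian subvariety of
$A^\vee_L$. By (i), $K_m$ contains $L(B[m],Q)$, where $Q\in B$ and $mQ=P$. Now use Theorem
\ref{kummer} and $\mu_m\subseteq L(B[m])$.
\end{proof}

\subsection{Endomorphisms of the reductions}

Let $\alpha:B\to B'$ be a homomorphism of abelian varieties over an algebraically closed
field, equipped with symmetric ample line bundles $\cL$ and $\cL'$. Define
$$
\|\alpha\|^2:=\sup_C\frac{\alpha^*\cL'\cdot C}{\cL\cdot C},
$$
where $C$ runs over the irreducible curves in $B$. Thus $\|\alpha\|^2\le Y$ means that
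$Y\cL-\alpha^*\cL'$ is nef. It follows that $\|\alpha\beta\|\le\|\alpha\|\,\|\beta\|$. By the
theorem of the cube, $\alpha\mapsto\alpha^*\cL'\cdot C$ is a non-negative quadratic form, so
$\|\cdot\|$ satisfies the triangle inequality and $\|k\alpha\|=|k|\,\|\alpha\|$ for
$k\in\Z$. Since ampleness is an open condition, the reductions of a fixed homomorphism over
a number field have bounded norm outside a finite set of primes.

\begin{lemma}\label{gamma}
Let $A$ be an abelian variety of dimension $g$ over $\F_q$, equipped with a symmetric ample
line bundle $\cL$ over $\F_q$, and let $\pi$ be its Frobenius endomorphism. Suppose that
$(m,q)=1$ and $A[m]\subseteq A(\F_q)$. Then $\pi-1=m\gamma$ for an endomorphism $\gamma$, and
$$
d\gamma=-\frac1m\,\mathrm{id},\qquad \|\gamma\|\le\frac{\sqrt q+1}{m},\qquad
\gamma\big(mA(\F_q)\big)=0 .
$$
\end{lemma}

\begin{proof}
The map $\pi-1$ kills $A[m]$, so it is divisible by $m$. The three assertions follow from
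$d\pi=0$, from $\pi^*\cL\simeq\cL^{\otimes q}$, and from $\gamma(mQ)=\pi Q-Q$.
\end{proof}

\subsection{A matrix of derivatives}\label{matrix}

In this subsection, $A$ is any abelian variety of dimension $g\ge1$ over a number field
$L\subset\C$, and $P\in A(L)$ is any point. We make the following choices over $L$.

\begin{itemize}
\item A projectively normal embedding $A\subset\mathbb P^n$ by a symmetric very ample line
bundle $\cL$, with coordinates $X_0,\dots,X_n$ and $X_0(0)\ne0$. Put
$h_0:=h^0(A,\cL)=(\cL^g)/g!$ and $\xi:=(1,\xi_1,\dots,\xi_n)$, where $\xi_i:=X_i/X_0$.
\item A basis $\partial_1,\dots,\partial_g$ of invariant vector fields, and polynomials
$p_{ij}$ with $\partial_j\xi_i=p_{ij}(\xi)$.
\item A finite complete system of addition laws of a common bidegree $(e,e)$; see \cite{LR}.
Each law is an $(n+1)$-tuple of bihomogeneous forms whose value at $(Q,Q')\in A\times A$ is
either zero or a coordinate vector of $Q+Q'$. At each point, at least one law is nonzero.
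\end{itemize}

We exclude a finite set of primes of $L$, outside which $A$, its embedding, the vector
fields, the point $\xi(0)$ and all the above identities reduce well. For each $k\ge0$, choose
a coordinate vector $\mathbf x_k\in L^{n+1}$ of $kP$, and a law $f_k$ of the system that is
nonzero at $(kP,0)$. We take $\mathbf x_0=\xi(0)$.

Let $Y,T\ge1$ and $R\ge0$ be integers, and put $D:=4Y$. Choose monomials $F_1$ of degree $D$
forming a basis of $H^0(A,\cL^{\otimes D})$, and monomials $F_2$ of degree $4$ forming a basis
of $H^0(A,\cL^{\otimes4})$. The products $F=F_1(X)F_2(X')$ are linearly independent on
$A\times A$, and their number is the even integer
$$
N:=h_0^2(4D)^g .
$$
Here and below, a prime on a symbol refers to the second factor. With $y$ an indeterminate,
put
$$
\Phi_{k,F}:=F\big(f_k(\mathbf x_k,\xi),\xi'\big),\qquad
\cD_j:=\partial_j+y\,\partial_j'\quad(1\le j\le g).
$$
Define a matrix over $L[y]$ by
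$$
\cM(y):=\Big(\big(\cD_1^{\tau_1}\cdots\cD_g^{\tau_g}\Phi_{k,F}\big)(0,0)\Big).
$$
Its $N$ columns are indexed by the products $F$. Its rows are indexed by the pairs $(k,\tau)$
with $0\le k\le2gR$ and $\tau_1+\dots+\tau_g\le2gT$. Multiplying $\mathbf x_k$ by $\lambda$
multiplies the rows $(k,\tau)$ by $\lambda^{eD}$. For an $N\times N$ minor $\Delta\in L[y]$
whose rows have first indices $k_1,\dots,k_N$, we accordingly put
$$
w_v(\Delta):=\prod_{i=1}^N|\mathbf x_{k_i}|_v^{eD}.
$$

\begin{lemma}\label{size}
There are constants $c_v\ge1$, equal to $1$ for almost all $v$ and independent of $Y,T,R$,
such that every $N\times N$ minor $\Delta$ satisfies
$$
\deg\Delta\le2gNT,\qquad
\|\Delta\|_v\le w_v(\Delta)\,c_v^{N(D+T)}(D+T)^{2g\epsilon_vNT}.
$$
\end{lemma}

\begin{proof}
We enlarge $c_v$ as needed. As a polynomial in $\xi,\xi'$, the function $\Phi_{k,F}$ has
degree at most $eD+4$ and norm at most $(c_v|\mathbf x_k|_v^e)^D$. On polynomials, $\cD_j$ is
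represented by
$$
\sum_i\Big(p_{ij}(\xi)\frac{\partial}{\partial\xi_i}+y\,p_{ij}(\xi')\frac{\partial}{\partial\xi'_i}\Big).
$$
This operator raises the degree in $\xi,\xi'$ by $O(1)$ and the degree in $y$ by at most $1$.
During at most $2gT$ applications the degree in $\xi,\xi'$ stays $O(D+T)$, so each
application multiplies the norm by at most $c_v(D+T)^{\epsilon_v}$. Evaluation at
$\xi=\xi'=\xi(0)$ costs a factor $c_v^{D+T}$. Finally, expanding the determinant costs
$(N!)^{\epsilon_v}\le c_v^{ND}$.
\end{proof}

\begin{lemma}\label{rank}
Let $\p$ be a prime of $L$ that has not been excluded, and let $\eta\in\cO_\p$. Suppose that
the reduction $A_\p$ has an endomorphism $\gamma$ over $\overline{k_\p}$ with
$$
\|\gamma\|^2\le Y,\qquad d\gamma=(\eta\bmod\p)\,\mathrm{id},\qquad \gamma(\overline P)=0 .
$$
Rescale the vectors $\mathbf x_k$ so that $|\mathbf x_k|_\p=1$. Then every $N\times N$ minor of
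$\cM(y)$ lies in the ideal $(\p,y-\eta)^{N/2}$ of $\cO_\p[y]$.
\end{lemma}

\begin{proof}
The entries lie in $\cO_\p[y]$. Restriction to the graph of $\gamma$ gives a linear map
$$
\overline{k_\p}^{\,N}\longrightarrow
H^0\big(A_\p\otimes\overline{k_\p},\ \cL^{\otimes D}\otimes\gamma^*\cL^{\otimes4}\big).
$$
The line bundle on the right is ample, and $Y\cL-\gamma^*\cL$ is nef. By Riemann--Roch, the
target has dimension
$$
\frac{(D\cL+4\gamma^*\cL)^g}{g!}\le h_0(D+4Y)^g=h_0(2D)^g\le\frac N2 .
$$

Let $F$ be a linear combination of the column monomials that lies in the kernel. Since
$\gamma(\overline P)=0$, the graph is invariant under translation by $(k\overline P,0)$. Hence
the reduction of $\Phi_{k,F}$ vanishes on the graph wherever it is defined. The graph is a
smooth subgroup with Lie algebra $\{(z,\eta z)\}$, so the vector fields
$\partial_j+\eta\,\partial'_j$ are tangent to it and preserve its ideal. Therefore $F$ is in
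the kernel of $\cM(\eta)$ modulo $\p$.

It follows that $\cM(\eta)$ has rank at most $N/2$ modulo $\p$. After a change of columns by
an element of $\mathrm{GL}_N(\cO_\p)$, at least $N/2$ columns of $\cM(y)$ have all their
entries in $(\p,y-\eta)$.
\end{proof}

It remains to decide when the minors are nonzero. For $\eta\in\C$ put
$$
W_\eta:=\{(z,\eta z):z\in\Lie A_\C\},\qquad \Sigma:=\{(kP,0):0\le k\le R\}.
$$
For an abelian subvariety $B$ of $(A\times A)_\C$, let $\deg B$ be its degree with respect to
$\cL^{\otimes D}\boxtimes\cL^{\otimes4}$, and put
$$
s(B):=g-\dim(W_\eta\cap\Lie B),\qquad a(B):=\dim\pr_1(B).
$$
Since $W_\eta$ projects injectively to the first factor, and since $\pr_2^*\cL$ is ample on
the fibres of $\pr_1$, we have
\begin{equation}\label{sa}
s(B)\ge g-a(B),\qquad \deg B\ge D^{a(B)} .
\end{equation}
The zero estimate of P.~Philippon specializes to the following statement.

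\begin{theorem}[{\cite[Th\'eor\`eme~2.1]{Ph}}]\label{phil}
There is a constant $c_0\ge1$, depending only on the embedded variety $A$, with the following
property. Suppose that a form of bidegree $(D,4)$ is not identically zero on $A\times A$, and
that its derivatives of order at most $2gT$ along $W_\eta$ vanish at $(kP,0)$ for
$0\le k\le2gR$. Then there is an abelian subvariety $B\ne (A\times A)_\C$ with
\begin{equation}\label{obstr}
\binom{T+s(B)}{s(B)}\cdot\big|(\Sigma+B)/B\big|\cdot\deg B\le c_0D^g .
\end{equation}
\end{theorem}

Near $u=0$, the vector $f_k(\mathbf x_k,\xi(u))$ is a coordinate vector of $kP+u$. So a linear
relation among the columns of $\cM(\eta)$ gives a form as in Theorem \ref{phil}. In other
words, \emph{$\cM(\eta)$ has rank $N$ unless some $B\ne(A\times A)_\C$ satisfies
\eqref{obstr}.} We fix an integer
$$
c_1>g!\,c_0 ,
$$
and we note that $\binom{T+s}{s}\ge T^s/g!$ for $0\le s\le g$, while $\binom{T+s}{s}>T$ for
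$s\ge1$.

\section{Proof of Theorem \ref{main}}\label{pf1}

The convergence of $c(G)$ follows from Lemma \ref{fields}(ii). Let $x$ be large and put
$$
M_0:=\frac{x^{1/4}}{(\log x)^2},\qquad M_1:=x^{1/4}\log x,\qquad Z:=(\log x)^5 .
$$
The identity $d=\sum_{m\mid d}\varphi(m)$ gives
$$
\sum_{\Nm\p\le x}d_G(\p)=\sum_{m\le M_0}\varphi(m)\,\pi_G(x,m)+O(U),\qquad
U:=\sum_{\substack{\Nm\p\le x\\ d_G(\p)>M_0}}d_G(\p).
$$
By \eqref{chebG} and Lemma \ref{fields}(ii), the sum over $m$ equals
$$
c(G)\li x+O\Big(\frac{x}{M_0}+M_0^2\sqrt x\log x\Big)=c(G)\li x+O\Big(\frac{x}{(\log x)^3}\Big).
$$
We must therefore show that
\begin{equation}\label{goal}
U\ll\frac{x(\log\log x)^2}{(\log x)^{1+\kappa}} .
\end{equation}

By Lemma \ref{fields}(i), each prime occurring in $U$ splits completely in the splitting
field $L$ of $\T$. Replacing $K$ by $L$ does not decrease $U$ and does not change $K_m$ for
$m\ge3$. So we may assume that $\T$ is split. Fix $P\in\Gamma_G\subseteq A^\vee(K)$ of infinite
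order. Lemma \ref{fields}(i) shows that
\begin{equation}\label{dual}
m\mid d_G(\p)\quad\Longrightarrow\quad m\mid d_{A^\vee}(\p)\ \text{ and }\
\overline P\in mA^\vee(k_\p).
\end{equation}
We divide the primes occurring in $U$ into three classes.

\medskip\noindent
(a) \emph{Primes with $d_G(\p)>M_1$.} By \eqref{weil}, Theorem \ref{tail} and a dyadic
decomposition, those of degree one contribute
$$
\ll\sum_{j\ge0}\frac{x^{3/2}}{(2^jM_1)^2}\ll\frac{x}{(\log x)^2}.
$$
There are $O(\sqrt x/\log x)$ primes of higher degree, so those among them with
$d_G(\p)\le\sqrt x/\log x$ also contribute $O(x/(\log x)^2)$.

Suppose finally that $m:=d_G(\p)>\sqrt x/\log x$. By \eqref{dual}, $\overline P$ lies in a group
of order
$$
|A^\vee(k_\p)|/m^{2g}\le(2\log x)^{2g}.
$$
For each $j\ge1$, the point $jP$ is nonzero and has height $O(j^2)$, so it reduces to zero
at $O(j^2)$ primes. Hence there are $O((\log x)^{6g})$ such primes. By \eqref{weil} they
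contribute $O(\sqrt x(\log x)^{6g})$.

\medskip\noindent
(b) \emph{Primes with $M_0<d_G(\p)\le M_1$ for which $d_G(\p)$ has a divisor in
$[Z,x^{1/10}]$.} The complementary divisor lies in $[x^{1/7},M_1/Z]$. By \eqref{chebG} and
Lemma \ref{fields}(ii), these primes contribute at most
\begin{align*}
M_1\sum_{x^{1/7}\le m\le M_1/Z}\pi_G(x,m)
&\ll M_1\sum_{m\ge x^{1/7}}\frac{x}{\varphi(m)m^2}+\frac{M_1^2}{Z}\sqrt x\log x\\
&\ll x^{27/28}(\log x)^2+\frac{x}{(\log x)^2}.
\end{align*}

\medskip\noindent
(c) \emph{The remaining primes.} Here $d_G(\p)$ belongs to the set $\mathcal N$ of integers
$m\in(M_0,M_1]$ with no divisor in $[Z,x^{1/10}]$. Write such an $m$ as $bt$, where the prime
factors of $b$ are at most $x^{1/10}$ and those of $t$ exceed $x^{1/10}$. Every prime factor
of $b$ is less than $Z$. If $b\ge Z$, then multiplying these factors one at a time would
produce a divisor in $[Z,Z^2]$. Hence $b<Z$, and $t>x^{1/5}$.

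For $u\ge x^{1/5}$, the standard upper bound sieve shows that $O(u/\log x)$ integers up to
$u$ are free of prime factors at most $x^{1/10}$. Consequently
\begin{equation}\label{thin}
\sum_{m\in\mathcal N}\frac1m\ll\sum_{b<Z}\frac1b\cdot\frac{\log(M_1/M_0)}{\log x}
\ll\frac{(\log\log x)^2}{\log x}.
\end{equation}

Let $m\in\mathcal N$. By \eqref{weil}, a prime counted by $\pi_G(x,m)$ has
$\log\Nm\p\gg\log x$. Theorem \ref{BT} for $(A^\vee,P)$, together with \eqref{dual}, gives
$$
\pi_G(x,m)\ll\frac{x}{m^2(\log x)^{\kappa}} .
$$
By \eqref{thin}, the primes of this class contribute at most
$$
\sum_{m\in\mathcal N}m\,\pi_G(x,m)\ll\frac{x(\log\log x)^2}{(\log x)^{1+\kappa}} .
$$
This establishes \eqref{goal}, and Theorem \ref{main} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Choose a surjection $\Z^r\to\Gamma\subseteq E(\Q)=E^\vee(\Q)$, and let $G$ be the corresponding
extension of $E$ by $\mathbb G_m^r$. It is non-split, and $\Q(G[m])=\Q(m^{-1}\Gamma)$ by Lemma
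\ref{fields}(i).

An integer $m$ divides $d_{\Gamma,p}$ if and only if $E(\F_p)/(\Gamma_p+mE(\F_p))$ has order
$m^2$. This means that $p\nmid m$, that $E[m]\subseteq E(\F_p)$, and that
$\Gamma_p\subseteq mE(\F_p)$. Equivalently, $p\nmid m$ and $p$ splits completely in
$\Q(m^{-1}\Gamma)$. So $d_{\Gamma,p}=d_G(p)$ for all but finitely many $p$, and Theorem
\ref{main} applies with $\kappa=1/3$.
\end{proof}

\section{Proof of Theorem \ref{BT}}\label{pf2}

Since $x/m^2\ge(\log x)^2$, we may omit any fixed finite set of primes from $S:=S(x,m)$. For
$\p\in S$, Lemma \ref{gamma} provides the endomorphism $\gamma_\p=(\pi-1)/m$, which kills
$\overline P$.

Replace $P$ by a fixed multiple, so that the Zariski closure of $\Z P$ is an abelian
subvariety $A_1$ of $A$, defined over $K$. For all but finitely many $\p$, the reduction of
$A_1$ is an abelian subvariety of $A_\p$. The endomorphism $\gamma_\p$ restricts to the
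endomorphism $(\pi-1)/m$ of this subvariety, and it still kills $\overline P$. Lowering $g$
only strengthens the desired bound. We may therefore assume that $\Z P$ is Zariski dense in
$A$, and that for every $\p\in S$ we are given $\gamma_\p$ with
\begin{equation}\label{data}
\|\gamma_\p\|^2\le Y:=\Big\lceil\frac{4x}{m^2}\Big\rceil,\qquad
d\gamma_\p=\eta\,\mathrm{id},\qquad\gamma_\p(\overline P)=0,\qquad\text{where }\eta:=-\frac1m .
\end{equation}
We use the matrix of Section \ref{matrix} with $L=K$, $D=4Y$ and
$$
R:=\big\lceil c_0+(\log x)^{g\kappa}\big\rceil,\qquad
T:=\big\lceil c_1(1+DR^{-1/g})\big\rceil .
$$

We claim that $\cM(\eta)$ has rank $N$. Otherwise some $B\ne(A\times A)_\C$ satisfies
\eqref{obstr}. Write $a=a(B)$ and $s=s(B)$.

Suppose that $a<g$. No nonzero multiple of $P$ lies in a proper abelian subvariety of $A$, so
$|(\Sigma+B)/B|=R+1$. By \eqref{sa}, the left side of \eqref{obstr} is at least
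$$
\frac{T^{g-a}RD^a}{g!}\ge\frac{c_1^{g-a}R^{a/g}}{g!}\,D^g>c_0D^g,
$$
which is a contradiction.

Suppose that $a=g$. Then $\deg B\ge D^g$, and since $T>c_0$, inequality \eqref{obstr} forces
$s=0$. Hence $B$ contains the abelian subvariety $\{(-mu,u):u\in A\}$, whose Lie algebra is
$W_\eta$. This subvariety is the kernel of
$$
\sigma:A\times A\to A,\qquad (u,u')\mapsto u+mu'.
$$
So $\sigma(B)$ is a proper abelian subvariety of $A$. Since $\sigma(kP,0)=kP$, we get
$|(\Sigma+B)/B|=R+1>c_0$, which again contradicts \eqref{obstr}. The claim follows.

Choose an $N\times N$ minor $\Delta$ with $\Delta(\eta)\ne0$. For $\p\in S$, Lemma \ref{rank}
and \eqref{data} give
$$
n_\p\log|\Delta(\eta)|_\p\le n_\p\log w_\p(\Delta)-\frac N2\log\Nm\p .
$$
At every other place we use Lemma \ref{size} and
$$
|\Delta(\eta)|_v\le\|\Delta\|_v\max(1,|\eta|_v)^{2gNT}.
$$
The height of $kP$ is $O(k^2+1)$, so $\sum_vn_v\log w_v(\Delta)\ll NDR^2$. The height of
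$\eta$ is $\log m$. The product formula, divided by $N$, now yields
$$
\sum_{\p\in S}\log\Nm\p\ll DR^2+D+T+T\log(D+T)+T\log m\ll DR^2+T\log x .
$$
Since $2g\kappa=1-\kappa$, we have
$$
DR^2\ll Y(\log x)^{1-\kappa},\qquad T\log x\ll\log x+Y(\log x)^{1-\kappa}.
$$
As $(\log x)^2\le Y\ll x/m^2$, Theorem \ref{BT} follows. \qed

\section{Proof of Theorem \ref{tail}}\label{pf3}

By \eqref{weil} and a dyadic decomposition, it suffices to bound the set $S$ of primes $\p$
of degree one with
$$
p=\Nm\p\le x,\qquad M<d_A(\p)\le2M,
$$
when $C_Ax^{1/4}\le M\le\sqrt x+1$. In this range $x^{3/2}/M^3\gg1$, so we may omit any fixed
finite set of primes. We take $C_A\ge2$. By \eqref{weil}, every $\p\in S$ has
\begin{equation}\label{plarge}
p\ge(M-1)^2\ge\tfrac14C_A^2\sqrt x .
\end{equation}
For $\p\in S$, write $m=m_\p:=d_A(\p)\ge3$ and $\gamma_\p:=(\pi-1)/m$.

\subsection{Products of CM elliptic curves}

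Suppose first that every simple factor of $A_{\overline K}$ is a CM elliptic curve. By
hypothesis, two of these factors, $E_1$ and $E_2$, have different CM fields $F_1$ and $F_2$. We
show that $S$ is empty.

Let $\p\in S$ and let $\alpha$ be an eigenvalue of $\pi$. Then $(\alpha-1)/m$ is an eigenvalue of
$\gamma_\p$, hence an algebraic integer. So is
$$
\frac{\alpha-1}{m}\cdot\frac{\overline\alpha-1}{m}=\frac{p+1-\alpha-\overline\alpha}{m^2}.
$$
If $\beta$ is another eigenvalue, then $(\alpha+\overline\alpha-\beta-\overline\beta)/m^2$ is an
algebraic integer whose conjugates have absolute value at most $4\sqrt p/m^2<1$, so it is zero.
Thus $\alpha$ and $\overline\alpha$ are the only eigenvalues, and $\alpha+\overline\alpha\in\Z$.
Since $\sqrt p\notin\Q$, we have $\alpha\ne\overline\alpha$.

Pass to a number field over which the $E_i$, their endomorphisms and their maps to $A$ are
defined. Then some power $\alpha^j$, $j\ge1$, is a Frobenius eigenvalue of both $E_1$ and $E_2$.
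It lies in $F_1\cap F_2=\Q$. Hence $\zeta:=\alpha/\overline\alpha$ is a root of unity different
from $1$. But
$$
\zeta-1=(\alpha-\overline\alpha)-(\overline\alpha-1)(\zeta-1)
$$
is divisible by $m\ge3$, which is impossible.

\subsection{The remaining case}

Now $A_{\overline K}$ has a simple factor $A_1$ that is not a CM elliptic curve. In this
subsection, $g$ denotes $\dim A_1$. Choose a number field $L\supseteq K$ and homomorphisms
$\iota:A_1\to A$ and $\rho:A\to A_1$ over $L$ with $\rho\iota=[c]$ for an integer $c\ge1$.

For each $\p\in S$, choose a prime $\fP$ of $L$ above it, and an integer $\nu_\p$ with
$m\nu_\p\equiv-c\pmod p$. Put $H:=\lceil\sqrt x/M\rceil$. For $0\le j<H$, the endomorphism
$$
\rho\,\gamma_\p\,\iota+[j]
$$
of the reduction of $A_1$ at $\fP$ has differential $(\nu_\p+j)\,\mathrm{id}$. By Lemma
\ref{gamma}, the square of its norm is at most an integer $Y$, independent of $\p$ and $j$, with
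$$
Y\asymp H^2\asymp x/M^2 .
$$
We use the matrix of Section \ref{matrix} for $A_1/L$, with
$$
P=0,\qquad R=0,\qquad D=4Y,\qquad T=c_1D .
$$
Put $\mu:=N/2$ and $\m_{\fP,j}:=(\fP,\,y-\nu_\p-j)\subset\cO_\fP[y]$. By Lemma \ref{rank},
\begin{equation}\label{mult}
\text{every $N\times N$ minor of $\cM(y)$ lies in $\m_{\fP,j}^{\mu}$ for all $\p\in S$ and
$0\le j<H$.}
\end{equation}

We next locate the common roots of these minors in characteristic zero.

\begin{lemma}\label{exc}
Let $\cE$ be the set of fractions $r/s$ in lowest terms with $s\ge1$ and $s^2D+4r^2\le c_0D$.
Then $\cM(\eta)$ has rank $N$ for every $\eta\in\C\setminus\cE$.
\end{lemma}

\begin{proof}
Suppose that $B\ne(A_1\times A_1)_\C$ satisfies \eqref{obstr}. Since $A_1$ is simple, $a(B)$ is
$0$ or $g$. If $a(B)=0$, then $s(B)=g$ by \eqref{sa}, and $T^g/g!>c_0D^g$ contradicts
\eqref{obstr}.

So $a(B)=g$, and $\dim B=g$ by simplicity. Since $\deg B\ge D^g$ and $T>c_0$, we must have
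$s(B)=0$, that is, $\Lie B=W_\eta$. The projection $\pr_1:B\to A_1$ is an isogeny, and
$\pr_2\circ\pr_1^{-1}\in\End(A_{1,\C})\otimes\Q$ acts on the Lie algebra as the scalar $\eta$.
Thus multiplication by $\eta$ preserves $H_1(A_1(\C),\Q)\subset\Lie A_{1,\C}$.

Its characteristic polynomial on this space is $((X-\eta)(X-\overline\eta))^g$. If $\eta$ were
not real, then $\Q(\eta)$ would be imaginary quadratic, and a $\Q(\eta)$-line in
$H_1(A_1(\C),\Q)$ would give a CM elliptic curve inside $A_1$. This is excluded. So $\eta$ is real,
hence rational.

Write $\eta=r/s$ in lowest terms with $s\ge1$. Then $u\mapsto(su,ru)$ is an isomorphism of $A_1$
onto $B$, so $\deg B\ge(s^2D+4r^2)^g$. By \eqref{obstr}, $\eta\in\cE$.
\end{proof}

The elements of $\cE$ stay away from the points in \eqref{mult}. Indeed, for $r/s\in\cE$ and
$0\le j<H$ we have
$$
m\big(s(\nu_\p+j)-r\big)\equiv m(sj-r)-sc\pmod p .
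$$
Here $1\le s\le c_0$ and $r\ll\sqrt x/M$. So the integer on the right is nonzero as soon as
$m>c_0c$, and it is $O(\sqrt x)$ with a constant independent of $C_A$. By \eqref{plarge}, we can
choose $C_A$ so large that, for all $\p\in S$,
\begin{equation}\label{unit}
p>H,\qquad\text{and}\qquad sy-r\notin\m_{\fP,j}\quad(r/s\in\cE,\ 0\le j<H).
\end{equation}

We now construct two coprime polynomials. By Lemma \ref{exc}, some $N\times N$ minor $\Delta_0$ is
nonzero. Let $f$ be obtained from $\Delta_0$ by dividing out all the factors $sy-r$ with
$r/s\in\cE$, with their multiplicities. These factors are primitive integer polynomials. At finite
places, Gauss's lemma gives $\|f\|_v=\|\Delta_0\|_v$. At archimedean places, the multiplicativity
of the Mahler measure gives $\|f\|_v\le2^{\deg\Delta_0}\|\Delta_0\|_v$. The ideals
$\m_{\fP,j}^\mu$ are primary, so \eqref{mult} and \eqref{unit} show that $f$ lies in each of them.

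For each root of $f$, Lemma \ref{exc} provides a minor that does not vanish there. A product of at
most $\deg f$ nonzero linear forms cannot vanish on the whole grid of integer vectors with entries
in $[0,\deg f]$. So some combination $\Delta_1$ of at most $\deg f$ minors, with integer
coefficients in $[0,\deg f]$, has no root in common with $f$. If $f$ is constant, we take
$\Delta_1=\Delta_0$. Put
$$
h:=y^{H\mu}\Delta_1 .
$$
Since $0\in\cE$, we have $f(0)\ne0$, and therefore $\Res(f,h)\ne0$.

By Lemma \ref{size},
$$
\deg f+\deg h\ll NY,\qquad
\sum_vn_v\log\max(1,\|f\|_v,\|h\|_v)\ll NY\log(2Y),
$$
and at every place
\begin{equation}\label{hadamard}
|\Res(f,h)|_v\le\|f\|_v^{\deg h}\|h\|_v^{\deg f}.
\end{equation}

Now let $\p\in S$. The resultant is the determinant of the Sylvester map
$(U_1,U_2)\mapsto U_1f+U_2h$, whose target is the $\cO_\fP$-module $V$ of polynomials of degree less
than $\deg f+\deg h$. Its image lies in the ideal
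$$
I:=\bigcap_{0\le j<H}\m_{\fP,j}^\mu .
$$
This ideal contains the monic polynomial $\prod_j(y-\nu_\p-j)^\mu$, of degree $H\mu\le\deg h$. So $V$
maps onto $\cO_\fP[y]/I$. Since $p>H$, the maximal ideals $\m_{\fP,j}$ are distinct, and this quotient
has length $H\mu(\mu+1)/2$. It follows that
$$
\operatorname{ord}_\fP\Res(f,h)\ge\frac{H\mu^2}{2}=\frac{HN^2}{8}.
$$

Using this at the primes $\fP$, and \eqref{hadamard} elsewhere, the product formula gives
$$
HN^2\sum_{\p\in S}\log\Nm\fP\ll N^2Y^2\log(2Y).
$$
By \eqref{plarge}, $\log\Nm\fP\ge\log p\gg\log x\gg\log(2Y)$. Hence
$$
|S|\ll\frac{Y^2}{H}\ll\frac{x^{3/2}}{M^3},
$$
which proves Theorem \ref{tail}. \qed

\begin{thebibliography}{Se81}

\bibitem[AG]{AG} A.~Akbary and D.~Ghioca, \emph{A geometric variation of Titchmarsh divisor
problem}, Int. J. Number Theory \textbf{8} (2012), 53--69.

\bibitem[Be]{Be} D.~Bertrand, \emph{Galois representations and transcendental numbers}, New
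advances in transcendence theory (Durham, 1986), Cambridge Univ. Press, 1988, 37--55.

\bibitem[Bom]{Bom} E.~Bombieri, \emph{Counting points on curves over finite fields (d'apr\`es
S.A.~Stepanov)}, S\'eminaire Bourbaki 1972/73, Exp.~430.

\bibitem[Bos]{Bos} J-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields},
Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem[CC]{CC} D.V.~Chudnovsky and G.V.~Chudnovsky, \emph{Pad\'e approximations and Diophantine
geometry}, Proc. Nat. Acad. Sci. USA \textbf{82} (1985), 2212--2216.

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974),
5--77.

\bibitem[El]{El} N.D.~Elkies, \emph{Distribution of supersingular primes}, Ast\'erisque
\textbf{198--200} (1991), 127--132.

\bibitem[FM]{FM} A.T.~Felix and M.R.~Murty, \emph{On the asymptotics for invariants of elliptic
curves modulo $p$}, J. Ramanujan Math. Soc. \textbf{28} (2013), 271--298.

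\bibitem[FK]{FK} T.~Freiberg and P.~Kurlberg, \emph{On the average exponent of elliptic curves
modulo $p$}, Int. Math. Res. Not. (2014); arXiv:1203.4382.

\bibitem[FP]{FP} T.~Freiberg and P.~Pollack, \emph{The average of the first invariant factor for
reductions of CM elliptic curves mod $p$}, Int. Math. Res. Not. (2015); arXiv:1410.7212.

\bibitem[GM]{GM} R.~Gupta and M.R.~Murty, \emph{Primitive points on elliptic curves}, Compositio
Math. \textbf{58} (1986), 13--44.

\bibitem[Ko]{Ko} E.~Kowalski, \emph{Analytic problems for elliptic curves}, J. Ramanujan Math. Soc.
\textbf{21} (2006), 19--114; arXiv:math/0510197.

\bibitem[LO]{LO} J.C.~Lagarias and A.M.~Odlyzko, \emph{Effective versions of the Chebotarev density
theorem}, Algebraic number fields (Durham, 1975), Academic Press, 1977, 409--464.

\bibitem[LR]{LR} H.~Lange and W.~Ruppert, \emph{Complete systems of addition laws on abelian
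varieties}, Invent. Math. \textbf{79} (1985), 603--610.

\bibitem[La]{La} M.~Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance},
Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem[Ph]{Ph} P.~Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs},
Bull. Soc. Math. France \textbf{114} (1986), 355--383; errata, \textbf{115} (1987), 397--398.

\bibitem[Ri]{Ri} K.A.~Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke
Math. J. \textbf{46} (1979), 745--761.

\bibitem[Sc]{Sc} R.~Schoof, \emph{The exponents of the groups of points on the reductions of an
elliptic curve}, Arithmetic algebraic geometry (Texel, 1989), Progr. Math. \textbf{89},
Birkh\"auser, 1991, 325--335.

\bibitem[Se78]{Se78} J-P.~Serre, \emph{R\'esum\'e des cours de 1977--1978}, Annuaire du Coll\`ege de
France (1978), 67--70.

\bibitem[Se81]{Se81} J-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de
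Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\end{thebibliography}

\end{document}
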